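\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\l{\lambda}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\m{\mathfrak{m}}
\def\n{\bar n}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title{Exact heat-like and wave-like lifespans\\ for semilinear wave equations\\ with scale-invariant damping and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\footnotesize
\begin{tabular}{ll}
{\bf Keywords:} & semilinear wave equation, scale-invariant damping, lifespan, scaling limit\\
{\bf MSC2020:} & primary 35L71, secondary 35B44
\end{tabular}
\end{center}

\begin{abstract}
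We determine, up to a factor $1+o(1)$, the lifespan of small solutions of the semilinear wave equation with scale-invariant damping and mass, for subcritical and subconformal powers in every dimension. The data are smooth and compactly supported, and they may change sign. In the wave-like region the result holds for all nonzero data and for either sign of the discriminant. In the heat-like region and on the transition surface the limiting constant depends on a single integral of the data, and we also classify the lifespans when this integral vanishes. If it is negative and the power is not below the shifted Strauss exponent, the constant can be finite or infinite. One-dimensional heat-like problems with negative discriminant obey a log-periodic law.

The proof shows that the rescaled lifespan converges to the blow-up time of a limit problem on the light cone. It combines weighted Strichartz estimates with a localized concavity argument.
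\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the lifespan of small solutions of
\begin{equation}\label{main}
\left\{\begin{aligned}
&u_{tt}-\Delta u+\frac{\mu_1}{1+t}u_t+\frac{\mu_2}{(1+t)^2}u=|u|^p\quad\text{in }\R^n\times(0,T),\\
&u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x),
\end{aligned}\right.
\end{equation}
where $n\ge1$, $\mu_1,\mu_2\in\R$, $p>1$ and $\e>0$ is small. Throughout, $f,g\in C_0^\infty(\R^n)$ are real, not both zero, and supported in $\{|x|\le R\}$ with $R\ge1$.

\begin{definition}
An energy solution on $[0,T)$ is a function $u\in C([0,T),H^1)\cap C^1([0,T),L^2)$, supported in $\{|x|\le t+R\}$, which takes the initial data and solves \eqref{main} in the sense of distributions. The lifespan $T_\e$ is the supremum of the $T$ for which such a solution exists.
\end{definition}

Lai, Schiavone and Takamura \cite{LST} bounded $T_\e$ from above, under sign conditions on the data and on the discriminant of the equation. Our aim is to remove these conditions and to replace the bounds by asymptotic formulas.

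The remainder of the Introduction recalls the background and states the results. Section~\ref{sec:str} contains the linear estimates, and Section~\ref{sec:proof} the proofs of the theorems.

\subsection{Heat vs.\ wave: known results}

Let $\gamma_F(p,d)=2-d(p-1)$ and $\gamma_S(p,d)=2+(d+1)p-(d-1)p^2$. The Fujita exponent $p_F(d)$ and the Strauss exponent $p_S(d)$ are the suprema of the $p>1$ for which $\gamma_F$ and $\gamma_S$, respectively, are positive. Put
\begin{gather*}
\delta=(\mu_1-1)^2-4\mu_2,\qquad \kappa=\frac{\mu_1-1-\re\sqrt\delta}{2},\\
h=\frac{\mu_1-1+\sqrt\delta}{2}f+g,\qquad H=\int_{\R^n}h\,dx,
\end{gather*}
where $\sqrt\delta=i\sqrt{-\delta}$ if $\delta<0$. The wave-like and heat-like rates are
\[
\theta_W=\frac{\gamma_S(p,n+\mu_1)}{2p(p-1)},\qquad
\theta_H=\frac{\gamma_F(p,n+\kappa)}{p-1},\qquad
\theta_*=\max\{\theta_W,\theta_H\}.
\]
Since $\theta_H-\theta_W=1/p-(n-\re\sqrt\delta)/2$, they agree exactly on the \emph{transition surface} $p=2/(n-\re\sqrt\delta)$. The power is \emph{subcritical} if $\theta_*>0$, that is, if $p<\max\{p_S(n+\mu_1),p_F(n+\kappa)\}$.

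The main theorem of \cite{LST} states that, for subcritical $p$, $\delta\ge0$, nonnegative $f$ and positive $h$,
\[
T_\e\lesssim\e^{-1/\theta_*},
\]
with a logarithmic improvement if $\delta=0$ and $\theta_H\ge\theta_W$. It is conjectured there that this is optimal, except for a logarithmic gain on the transition surface. The table lists the results on the subcritical lifespan that are closest to ours.

\begin{center}\footnotesize
\begin{tabular}{lll}
\toprule
Authors & Setting & Result\\
\midrule
Lindblad \cite{Lin}, Zhou \cite{Zhou} & $\mu_1=\mu_2=0$; $n=3$, or $n=2\le p$ & asymptotic formulas\\
Wakasa \cite{Wak}; see \cite{IKTW,KS,KTW} & $\mu_1=2$, $\mu_2=0$, $n\le3$ & two-sided bounds\\
Palmieri, Tu \cite{PT} & $\delta\ge0$, sign conditions & upper bounds\\
Lai, Schiavone, Takamura \cite{LST} & $\delta\ge0$, sign conditions & upper bounds\\
Marcon, Nascimento, Santos \cite{MNS} & $\delta<0$, nonnegative data & upper bounds\\
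\bottomrule
\end{tabular}
\end{center}

For global existence in the supercritical range we refer to \cite{Dab,LY} and their references.

\subsection{Exact lifespans with scale-invariant damping and mass}

We always assume that $p$ is subcritical and subconformal:
\begin{equation}\label{hyp}
\theta_*>0,\qquad (n-1)(p-1)<4.
\end{equation}
The second condition is empty if $n=1$. It follows from the first if $\mu_1,\mu_2\ge0$, because then $\kappa\ge-1$ and so $p<p_S(n)$. In these cases \eqref{hyp} is the whole subcritical range.

Let $\iota_0=1$ if $\delta=0$, and $\iota_0=0$ otherwise. Let $u^0$ solve the linear equation with data $(f,g)$. When the integral converges, we set
\begin{equation}\label{defA}
\A(\omega)=\int_\R\Big|\lim_{t\to\infty}t^{(n+\mu_1-1)/2}u^0((t-s)\omega,t)\Big|^pds,\qquad\omega\in S^{n-1}.
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{hyp}. The following limits exist.
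\begin{itemize}
\item[(i)] If $\theta_W>\theta_H$, then for all data and all $\delta\in\R$
\[
\lim_{\e\to0}\e\,T_\e^{\theta_W}\in(0,\infty),
\]
and this limit depends on the data only through $\A$.
\item[(ii)] If $\theta_W=\theta_H$ and $H\ne0$, then for all $\delta\in\R$
\[
\lim_{\e\to0}\e|H|\,T_\e^{\theta_W}(\ln T_\e)^{\iota_0+1/p}=\Lambda_0\in(0,\infty).
\]
\item[(iii)] If $\theta_W<\theta_H$, $\delta\ge0$ and $\pm H>0$, then
\[
\lim_{\e\to0}\e|H|\,T_\e^{\theta_H}(\ln T_\e)^{\iota_0}=\Lambda_\pm\in(0,\infty].
\]
Here $\Lambda_+$ is always finite, and $\Lambda_-$ is finite if $p<p_S(n+\mu_1)$.
\end{itemize}
The constants $\Lambda_0$ and $\Lambda_\pm$ depend only on $n,p,\mu_1,\mu_2$.
\end{theorem}

\begin{remark}
Each limit is a power of the blow-up time of the $\e$-independent problem \eqref{limit} below. In particular, under \eqref{hyp} and for smooth data, the subcritical lifespan conjecture of \cite{LST} holds, and (ii) identifies the logarithmic gain.
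\end{remark}

\subsection{Different lifespans for data with $H=0$}

We attach to the data an \emph{order} $j$, given by the first rule that applies:
\begin{itemize}
\item $j=0$ if $H\ne0$;
\item $j=\sqrt\delta$ if $n=1$, $0\le\delta<1$ and $\int f\,dx\ne0$;
\item $j=1$ if $\int xh(x)\,dx\ne0$;
\item otherwise $j\in\{2,3,\dots,\infty\}$ is the index of the first nonzero term in the expansion \eqref{zexp} of the linear solution, with $j=\infty$ if there is none.
\end{itemize}

\begin{theorem}\label{thm2}
Assume \eqref{hyp} and $H=0$, and let $\delta\ge0$ or $\theta_W\ge\theta_H$. Put
\begin{equation}\label{theta}
\theta=\max\{\theta_W,\ \theta_H-j,\ \theta_H/p\}.
\end{equation}
Let $l$ be one less than the number of entries attaining this maximum, increased by $1$ if $\delta=0$ and $\theta=\theta_H/p$. Then
\[
\lim_{\e\to0}\e\,T_\e^{\theta}(\ln T_\e)^{l/p}
\]
exists and belongs to $(0,\infty)$.
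\end{theorem}

\begin{remark}
The three entries in \eqref{theta} correspond to the wave-like, heat-like and mixed-type bounds proved in \cite[Theorem~4]{LST} for $h\equiv0$. The order $j=1$ does not occur there. For instance, if $\mu_2=0$, $\mu_1\ge n+3$, $p<1+1/(n+1)$ and $j=1$, then $\theta=2/(p-1)-n-1$. A similar effect of the first moment was found by Fujiwara and Georgiev \cite{FG} for constant damping in one dimension. Orders $j\ge2$ matter only if $n+\kappa\le-2$.
\end{remark}

\subsection{Negative discriminant and negative $H$}

If $\delta<0$, the heat-like region $\theta_W<\theta_H$ reduces to $n=1$, $p<2$.

\begin{theorem}\label{thm3}
Let $n=1$, $\delta<0$, $p<\min\{2,p_S(1+\mu_1)\}$ and $H\ne0$. There is a positive continuous function $\Pi$ with period $4\pi\theta_H/\sqrt{-\delta}$ such that
\[
T_\e=\big(\Pi(\ln\e)+o(1)\big)\,\e^{-1/\theta_H}\quad\text{as }\e\to0.
\]
\end{theorem}

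The last result shows that $\Lambda_-$ can be infinite. It also shows that neither the Strauss nor the Fujita exponent is the threshold for this in general.

\begin{theorem}\label{thm4}
Let $n=1$, $\mu_1=2$, $\mu_2=0$, so that $p_S(n+\mu_1)=1+\sqrt2$ and $p_F(n+\kappa)=3$. There is $\eta>0$ such that $\Lambda_-<\infty$ for $1<p<1+\sqrt2+\eta$, and $\Lambda_-=\infty$ for $3-\eta<p<3$.
\end{theorem}

\begin{remark}
We do not treat critical powers, powers with $(n-1)(p-1)\ge4$, or rough data; the upper bounds of \cite{LST} allow the last two. For $n=1$, $\delta<0$, $p<2$ we claim nothing beyond Theorem~\ref{thm3}, and we do not prove that $\Pi$ is nonconstant. We do not know the exact set of parameters for which $\Lambda_-=\infty$.
\end{remark}

The idea of rescaling towards a limit problem on the light cone is due to Lindblad \cite{Lin}. Here the fundamental solution need not be positive, so comparison arguments are not available. We work instead with the weighted estimate of Georgiev, Lindblad and Sogge \cite{GLS}. To prove that blow-up is stable we localize Levine's concavity method \cite{Lev}; see \cite{KSV,MZ} for related a priori bounds and continuity results for the focusing equation.

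\section{Strichartz type lemmas}\label{sec:str}

The Liouville transform $v(t,x)=t^{\mu_1/2}u(x,t-1)$ turns \eqref{main} into
\begin{equation}\label{veq}
Pv:=\Box v+mt^{-2}v=t^{-b}|v|^p,\qquad (v,v_t)(1)=\e(f,\tilde g).
\end{equation}
Here $\tilde g=g+\mu_1f/2$, and we use the notation
\[
\nu=\frac{\sqrt\delta}2,\quad m=\frac14-\nu^2,\quad b=\frac{\mu_1(p-1)}2,\quad a=\frac{2-b}{p-1},\quad \n=\frac{n-1}2.
\]
The equation is invariant under $v\mapsto\l^av(\l t,\l x)$, and
\[
\theta_W=a-\n-\frac1p,\qquad\theta_H=a-n+\frac12+\re\nu,\qquad h=\tilde g+\Big(\nu-\frac12\Big)f.
\]
We write $\ell(s)=\ln(2+s)$, and $r'$ for the exponent dual to $r$.

\subsection{The fundamental solution}

Hypergeometric formulas for the fundamental solution of $P$ are known, see \cite{Pal,YG}. We include a short derivation. Put $c_0=1/\pi$ and
\[
c_\nu=\frac{\Gamma(\nu)}{2\pi^{n/2}\Gamma(1+\nu-n/2)}\quad\text{for }\nu\ne0.
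\]

\begin{lemma}\label{ker}
For $|x|<t-s$, the forward fundamental solution of $P$ with pole $(s,0)$ is
\[
E(t,s,x)=(ts)^{-\n}\Psi(\zeta),\qquad\zeta=\frac{(t-s)^2-|x|^2}{ts},
\]
with $\Psi\in C^\infty(0,\infty)$. As $\zeta\to\infty$ we have $|\Psi(\zeta)|\lesssim\zeta^{\re\nu-n/2}\ell(\zeta)^{\iota_0}$. Up to an error $O(\zeta^{-1}\ln\zeta)$, whose bound is preserved by $\zeta\partial_\zeta$,
\[
\Psi(\zeta)=\begin{cases}
c_0\zeta^{-1/2}(\ln\zeta+\mathrm{const})&\text{if }n=1,\ \nu=0,\\
c_\nu\zeta^{\nu-1/2}+c_{-\nu}\zeta^{-\nu-1/2}&\text{if }n=1,\ \nu\ne0,\ \re\nu<1/2,\\
\sum_{0\le i<\re\nu+1-n/2}c_{\nu,i}\,\zeta^{\nu-n/2-i}&\text{otherwise,}
\end{cases}
\]
where $c_{\nu,0}=c_\nu$ and $c_{\nu,1}=(2\nu-n)c_\nu$.
\end{lemma}

\begin{proof}
The forward Riesz distributions \cite{Rie}
\[
R_{2k+2}=\frac{((t-s)^2-|x|^2)_+^{k-\n}}{\pi^{\n}2^{2k+1}k!\,\Gamma(k+1-\n)}
\]
satisfy $\Box R_{2k+2}=R_{2k}$ and $2k\,\partial_tR_{2k+2}=(t-s)R_{2k}$, where $R_0$ is the Dirac mass. Hence
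\[
P\big[(ts)^{-k}R_{2k+2}\big]=(ts)^{-k}\Big[\frac stR_{2k}+\frac{(k+\frac12+\nu)(k+\frac12-\nu)}{t^2}R_{2k+2}\Big].
\]
It follows that $E=\sum_k(\frac12+\nu)_k(\frac12-\nu)_k(-ts)^{-k}R_{2k+2}$ for $\zeta<4$. By analytic continuation,
\[
\Psi(\zeta)=\frac{\zeta^{-\n}}{2\pi^{\n}}\,\mathbf F\Big(\frac12+\nu,\frac12-\nu;1-\n;-\frac\zeta4\Big)\quad\text{for all }\zeta>0,
\]
where $\mathbf F$ is the hypergeometric function divided by the Gamma function of its third parameter. The claims follow from \cite[15.3.7, 15.3.13, 15.3.14]{AS} and the duplication formula.
\end{proof}

\subsection{Weighted estimates}

On the cone $\C=\{|x|<t\}$ we use
\[
\sigma=t-|x|,\quad y=\frac\sigma t,\quad\omega=\frac x{|x|},\quad\varrho=\frac{t^2-|x|^2}t,\quad d\m=\frac{dx\,dt}{t^n\sigma}.
\]
The measure $\m$ is dilation invariant and is bounded by $t^{-1}\sigma^{-1}dt\,d\sigma\,d\omega$. We write $\|\cdot\|_{r;O}$ for the norm of $L^r(O,d\m)$, omitting $O$ if $O=\C$. The symbol $L^r$ refers to Lebesgue measure. Let $\C_s=\C\cap\{s\le t<2s\}$.

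For $0<\l\le\infty$ put $\tau=t-R/\l$ and $P_\l=\Box+m\tau^{-2}$. Let $\K_\l F$ be the forward solution of $P_\l w=F1_{\{\tau>1/\l\}}$. For $\l=\infty$ and $F$ reaching the vertex, $\K_\infty F$ means the sum over the dyadic pieces $F1_{\C_s}$. Note that $\tau\le t\le(1+R)\tau$ when $\tau>1/\l$, and that a dilation by $s$ turns $\K_\l$ into $s^2\K_{\l s}$. All estimates in this subsection are uniform in $\l$.

We use the following result \cite[Theorem~1.2]{GLS}. Let $n\ge2$ and $2\le r\le2(n+1)/(n-1)$. Let $\Box w=F$ with zero data, and let $F=0$ for $t-|x|\le1$. Then
\begin{equation}\label{GLS}
\|(t^2-|x|^2)^{\gamma_1}w\|_{L^r}\lesssim\|(t^2-|x|^2)^{\gamma_2}F\|_{L^{r'}}\quad\text{if }\gamma_1<\n-\frac nr,\ \gamma_2>\frac1r.
\end{equation}

We also need a crude energy estimate. If $F=0$ for $t<1$, then
\begin{equation}\label{crude}
\|\K_\l F(t)\|_{L^2}\lesssim t^C\int_1^t\|F(t')\|_{H^{-1}}dt'.
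\end{equation}
Indeed, let $\hat w$ be the spatial Fourier transform of $\K_\l F$. The quantity $e=(|\hat w_t|^2+(|\xi|^2+t^{-2})|\hat w|^2)^{1/2}$ satisfies $e_t\le Ce/t+|\hat F|$.

Fix a small $\eta_0\in(0,1/p)$, to be chosen in \eqref{eta0}, and set
\[
\Theta(L)=L^{\theta_W+\eta_0}+L^{\theta_H}\ell(L)^{\iota_0},\qquad\beta_0(r)=\n\Big(1-\frac2r\Big).
\]
We call $(r,\beta)$ \emph{admissible} if $2<r<2(n+1)/(n-1)$ and $\beta>1/p-\eta_0$. Then $\beta_0(r)<1$.

For $0<\xi\le1$, partition $S^{n-1}$ into the Voronoi cells $Q$ of a maximal $\sqrt\xi$-separated set. Each cell has measure comparable to $\xi^{\n}$. Given $r$ and $\beta'<1$, define
\[
[F]_\xi=\Big(\sum_Q\big\|y^{\beta'}F1_{\{\omega\in Q,\ y\le\xi\}}\big\|_{r'}^r\Big)^{1/r}\le\|y^{\beta'}F\|_{r'}.
\]

\begin{lemma}\label{dyad}
Let $(r,\beta)$ be admissible, $\beta'<1$, $\gamma\ge0$ and $\beta+\gamma>\beta_0(r)$. If $F$ is supported in $\C_s$ and $L\ge1$, then
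\[
\|t^ay^\beta\K_\l F\|_{r;\C_{Ls}}\lesssim\Theta(L)\,s^{a+2}\sup_{0<\xi\le1}\xi^{-\gamma}[F]_\xi.
\]
\end{lemma}

\begin{proof}
We may assume that $s=1$ and that the supremum equals $1$. Then $\|F\|_{L^1}\lesssim\|y^{\beta'}F\|_{r'}\lesssim1$. Let $\Sigma=\{t\ge1,\ 0<\sigma<8\}$.

\textit{Outside $\Sigma$.} If $\sigma\ge8$ and the pole lies in $\C_1$, then $\zeta$ is comparable to $\sigma$. Lemma~\ref{ker} gives
\begin{equation}\label{tail}
|\K_\l F|\lesssim t^{-\n}\sigma^{\re\nu-n/2}\ell(\sigma)^{\iota_0}\|F\|_{L^1}.
\end{equation}
The contribution of this region is $O(L^{\theta_H}\ell(L)^{\iota_0})$ if $\beta+\re\nu-n/2>0$, and $O(L^{\theta_W+\eta_0})$ otherwise.

\textit{An estimate on $\Sigma$.} Write $\beta_0=\beta_0(r)$. Increasing $\beta'$ if necessary, assume $\beta'>\beta_0$. We claim that, for small $\eta>0$ and $G$ supported in $\C\cap\{t\ge1\}$,
\begin{equation}\label{shell}
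\|t^{\n-\eta}\sigma^{\beta_0+\eta}\K_\l G\|_{r;\Sigma}\lesssim\|t^{\n+1+\beta_0+\eta}\sigma^{\beta'}G\|_{r';\Sigma}.
\end{equation}
By finite speed of propagation, only $G1_\Sigma$ matters.

First let $m=0$ and $w=\K_\l G$. For $n=1$, \eqref{shell} follows from $|w|\le\|G\|_{L^1}$ and H\"older's inequality. For $n\ge2$ and $G$ supported in $\{\xi<\sigma\le2\xi\}$, rescaling \eqref{GLS} gives
\[
\|t^{\n-\eta}\sigma^{\beta_0-\eta}w\|_r\lesssim\xi^{-4\eta}\|t^{\n+1+\beta_0+\eta}\sigma^{1+\eta}G\|_{r'}.
\]
If $3\eta<1-\beta'$, we can sum over dyadic $\xi\le4$, and \eqref{shell} follows.

For general $m$ we regard $m\tau^{-2}w$ as a source. By H\"older's inequality, its norm on the right of \eqref{shell} is at most a constant times the left side, multiplied by
\[
\|t^{\beta_0-1+2\eta}\sigma^{\beta'-\beta_0-\eta}\|_{r/(r-2);\Sigma}<\infty.
\]
Split $[1,\infty)$ into finitely many intervals on which this norm is small, and absorb the mass term successively on each. This proves \eqref{shell} for test functions, and hence in general.

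\textit{Angular localization.} Suppose that a point with direction $\omega$ and $\sigma<\xi\le1/2$ lies in the future of $(t',x')\in\C_1$. Then $t'-x'\cdot\omega<\xi$. Hence $t'-|x'|<\xi$ and $|x'/|x'|-\omega|\le2\sqrt\xi$. So the functions $\K_\l(F1_{\{\omega\in Q,\,y\le\xi\}})$ add up to $\K_\l F$ on $\{\sigma<\xi\}$, and their supports have bounded overlap there. Applying \eqref{shell} to each of them, we obtain
\[
\|t^{\n-\eta}\sigma^\beta\K_\l F\|_{r;\{\xi/2\le\sigma<\xi\}}\lesssim\xi^{\beta-\beta_0-\eta}[F]_\xi\le\xi^{\beta+\gamma-\beta_0-\eta}.
\]
We sum over dyadic $\xi$, and use \eqref{shell} directly for $\sigma\ge1/2$. For every small $\eta$ this gives
\begin{equation}\label{shell2}
\|t^ay^\beta\K_\l F\|_{r;\Sigma\cap\C_L}\lesssim L^{\theta_W+1/p-\beta+\eta},
\end{equation}
which is $O(\Theta(L))$.
\end{proof}

The next lemma allows the source to concentrate on the boundary of the cone.

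\begin{lemma}\label{conc}
Let $(r,\beta)$ be admissible. Let $F$ be bounded and supported in $\C_s$, and suppose that $|F|\le\varphi(\sigma)$, where
\[
\int_0^{2s}\varphi(\sigma)\,d\sigma+\sup_{0<\sigma<2s}\sigma\varphi(\sigma)\le M.
\]
Then $\|t^ay^\beta\K_\l F\|_{r;\C_{Ls}}\lesssim\Theta(L)s^{a+1}M$ for $L\ge1$.
\end{lemma}

\begin{proof}
Let $s=M=1$. By \eqref{tail} it suffices to estimate on $\Sigma$. For $i\ge1$ define $F^{(i)}$ as follows: on each segment $\{0<\sigma<2^{-i}\}$ with $t,\omega$ fixed, replace $F$ by its mean with respect to $|x|^{n-1}d|x|$. Then $F^{(i)}\to F$ in $L^2$. Since $|F^{(1)}|\lesssim1$, Lemma~\ref{dyad} applies to $F^{(1)}$ with $\gamma=\beta_0(r)$.

The difference $F_i=F^{(i+1)}-F^{(i)}$ is $O(2^i)$, is supported in $\{\sigma\le2^{-i}\}$, and has mean zero on each segment. Hence $\|F_i(t)\|_{H^{-1}}\lesssim2^{-i/2}$, and \eqref{crude} gives
\[
\|t^ay^{1/2}\K_\l F_i\|_{2;\C_L}\lesssim2^{-i/2}L^C.
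\]
For small $\vartheta>0$, define an admissible pair $(r_1,\beta_1)$ by
\[
\frac1r=\frac{1-\vartheta}{r_1}+\frac\vartheta2,\qquad\beta=(1-\vartheta)\beta_1+\frac\vartheta2.
\]
With the exponents $r_1$ and $\beta'=1-\vartheta/4$ we have $[F_i]_\xi\lesssim2^{i\vartheta/4}\xi^{\beta_0(r_1)}$. By \eqref{shell2},
\[
\|t^ay^{\beta_1}\K_\l F_i\|_{r_1;\Sigma\cap\C_L}\lesssim2^{i\vartheta/4}L^{\theta_W+1/p-\beta_1+\eta}.
\]
If $\vartheta$ and $\eta$ are small, H\"older's inequality yields
\[
\|t^ay^\beta\K_\l F_i\|_{r;\Sigma\cap\C_L}\lesssim2^{-i\vartheta/4}L^{\theta_W+\eta_0},
\]
and we sum over $i$.
\end{proof}

\section{Proof for Theorems}\label{sec:proof}

We treat Theorems~\ref{thm1}--\ref{thm3} together. We first describe the linear solution and the first iterate. We then show that the rescaled lifespan converges, and finally decide when the limit is finite.

Let $\Omega$ stand for the rotation fields $x_i\partial_{i'}-x_{i'}\partial_i$, and let $S=t\partial_t+x\cdot\nabla$. For rescaled functions, $S$ means $\tau\partial_t+x\cdot\nabla$. We have $P\Omega=\Omega P$ and $PS=(S+2)P$. We write $|\Gamma w|=|w|+|\Omega w|+|Sw|$.

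\subsection{Key estimates for the linear solution}

Let $Pz=0$ and $(z,z_t)(1)=(f,\tilde g)$. Put $k=\re\nu-n/2-j$, so that
\[
k+1/p=\theta_H-j-\theta_W.
\]
Put $\iota=\iota_0$ if $H\ne0$, and $\iota=0$ otherwise. If $k<-1/p$, we replace $\iota$ by $0$, and $k$ by a number below $-1/p$ and sufficiently close to it.

\begin{lemma}\label{lin}
\begin{itemize}
\item[(a)] We have $|\Gamma z|\lesssim t^{-\n}\psi(t+R-|x|)$, where $\psi(\sigma)=\sigma^k\ell(\sigma)^\iota1_{\{\sigma\ge1\}}$.
\item[(b)] If $k\ge-1/p$ and $\delta\ge0$, there is a polynomial $\Phi\ne0$ such that
\[
t^{\n}z=\varrho^k(\ln\varrho)^\iota\big(\Phi(x/t)+o(1)\big)\quad\text{uniformly as }\varrho\to\infty.
\]
If $H\ne0$, then $\Phi=c_\nu H$ with $c_\nu>0$. If $k=-1/p$, then $\Phi\not\equiv0$ on $S^{n-1}$.

If $k\ge-1/p$ and $\delta<0$, then $n=1$, $H\neq0$, and the same formula holds with $2\re(c_\nu H\varrho^\nu)$ in place of $\Phi$.
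\item[(c)] The limit $\F(s,\omega)=\lim_{t\to\infty}t^{\n}z(t,(t-s)\omega)$ exists locally uniformly, and $\F\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Near the cone.} Fix $D\ge1$ and consider the region $|x|\ge t-D$, $t\ge2D$. On its time slices $\|z\|_{L^2}\le(D+R)\|\nabla z\|_{L^2}$. Since $t^{-2}$ is integrable, the energy inequality bounds the $H^1$ norm of $z$ on these slices. The same holds for all derivatives of $z$ by $\Omega$ and $S$, which solve the same equation. By Sobolev's inequality in $|x|$ and $\omega$, all these functions are $O(t^{-\n})$ in the region.

With $r=|x|$, it follows that $(\partial_t^2-\partial_r^2)(r^{\n}z)=O(t^{-2})$. Integrating inward from the boundary of the support gives $(\partial_t+\partial_r)(r^{\n}z)=O(t^{-2})$. So the limit in (c) exists.

\textit{Away from the cone.} For large $\varrho$,
\[
z(t,x)=\int\big[E(t,1,x-x')\tilde g(x')-\partial_sE(t,1,x-x')f(x')\big]dx'.
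\]
With $w=x/t$, the argument of $\Psi$ in $E(t,s,x-x')$ satisfies
\[
s\zeta=\varrho-2s+2w\cdot x'+(s^2-|x'|^2)(1-|w|^2)/\varrho.
\]
We insert Lemma~\ref{ker} and expand in powers of $1/\varrho$. In the three cases of that lemma, $t^{\n}z$ equals respectively
\begin{gather}
c_0\varrho^{-1/2}\Big(H(\ln\varrho+\mathrm{const})+\int f\,dx\Big),\notag\\
c_\nu H\varrho^{\nu-1/2}+c_{-\nu}\Big(H-2\nu\int f\,dx\Big)\varrho^{-\nu-1/2},\notag\\
\sum_{0\le i<\re\nu+1-n/2}\varrho^{\nu-n/2-i}\Phi_i(w),\label{zexp}
\end{gather}
up to an error $O(\varrho^{-1}\ln\varrho)$. The $\Phi_i$ are polynomials, and
\[
\Phi_0=c_\nu H,\qquad\Phi_1=(2\nu-n)c_\nu\,w\cdot\int x'h(x')\,dx'.
\]
Since $S=\varrho\partial_\varrho$ and $\Omega$ acts only on $w$, these expansions can be differentiated by $S$ and $\Omega$. By the definition of $j$, this proves (a) and (b), except for the statement about $S^{n-1}$.

For that statement, note that $Z=t^{-\n}\varrho^k\Phi(x/t)$ solves $PZ=0$ in $\C$, since it is a limit of multiples of dilates of $z$. Write $\Phi=(1-|w|^2)^i\tilde\Phi$ with $\tilde\Phi\not\equiv0$ on $S^{n-1}$. The most singular term of $PZ$ at $|x|=t$ is
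\[
-4i(k+i)\,t^{-\n-k-2i}(t^2-|x|^2)^{k+i-1}\tilde\Phi.
\]
If $k=-1/p$, then $k+i\ne0$, and so $i=0$.

\textit{Nonvanishing of $\F$.} Suppose that $\F\equiv0$. For $\xi\in\R^n\setminus\{0\}$ let $\hat z(t,\xi)=\int z(t,x)e^{x\cdot\xi}dx$. By (a) and dominated convergence,
\[
e^{-t|\xi|}|\hat z(t,\xi)|\le C_\xi\int_{-R}^tt^{\n}\sup_\omega|z(t,(t-s)\omega)|\,e^{-s|\xi|}ds\longrightarrow0.
\]
Since $\hat z_{tt}=(|\xi|^2-mt^{-2})\hat z$, the function $\hat z(\cdot,\xi)$ is a multiple of $\chi(t|\xi|)$. Here $\chi(s)=\sqrt sK_\nu(s)$, and $K_\nu$ is the modified Bessel function. Thus
\[
\hat{\tilde g}(\xi)\chi(|\xi|)=\hat f(\xi)|\xi|\chi'(|\xi|).
\]
If $f=0$, then $\tilde g=0$, which is excluded. Otherwise choose $\omega$ with $\hat f(s\omega)\not\equiv0$. The meromorphic function $\hat{\tilde g}(s\omega)/(s\hat f(s\omega))$ is odd. It equals $\chi'/\chi$ for $s>0$, hence for $|\arg s|<\pi$. But $\chi'/\chi\to-1$ both as $s\to i\infty$ and as $s\to-i\infty$, by \cite[9.7.2, 9.7.4]{AS}. This is a contradiction.
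\end{proof}

\subsection{Rescaling and the first iterate}

Let $\theta_0=\max\{\theta_W,\theta_H-j\}$, and define $\theta$ by \eqref{theta} also when $H\ne0$. Thus $p\theta=\max\{p\theta_0,\theta_H\}\ge\theta_*$. Put
\[
l_0=\begin{cases}0&\text{if }k<-1/p,\\1+p\iota&\text{if }k=-1/p,\\p\iota&\text{if }k>-1/p,\end{cases}
\qquad
l=\begin{cases}l_0&\text{if }p\theta_0>\theta_H,\\l_0+1+\iota_0&\text{if }p\theta_0=\theta_H,\\\iota_0&\text{if }p\theta_0<\theta_H.\end{cases}
\]
For $H=0$ this is the number $l$ of Theorem~\ref{thm2}. Define the large parameter $\l=\l(\e)$ by
\begin{equation}\label{lambda}
\e\l^\theta(\ln\l)^{l/p}=1.
\end{equation}
In the setting of Theorem~\ref{thm3}, limits $\l\to\infty$ are taken along sequences for which $\l^\nu$ converges to some $\varsigma$ with $|\varsigma|=1$.

For $\tau>1/\l$ set
\begin{gather*}
V_\l=\l^av(\l\tau,\l x),\qquad Z_\l=\e\l^az(\l\tau,\l x),\qquad W_\l=V_\l-Z_\l,\\
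G_\l=\tau^{-b}|Z_\l|^p,\qquad N_\l(W)=\tau^{-b}\big(|Z_\l+W|^p-|Z_\l|^p\big),
\end{gather*}
and extend these by zero. The functions $V_\l,Z_\l,W_\l$ are supported in $\{\sigma\ge1/\l\}$, and
\begin{equation}\label{inteq}
W_\l=\Xi_\l+\K_\l N_\l(W_\l),\qquad\Xi_\l:=\K_\l G_\l.
\end{equation}

We now fix the function spaces. The exponents do not depend on the data. Let $q=p+1$, $\theta_1=\theta_*/(2p)$ and $\theta_\pm=\theta_*\pm(p-1)\theta_1/2$. Choose $\eta_0$ so that
\begin{equation}\label{eta0}
\theta_W+\eta_0<\min\big\{\theta_+,\ \max\{p\theta_W,\theta_H\}\big\}.
\end{equation}
By \eqref{hyp}, $q<2(n+1)/(n-1)$ and $\beta_0(q)<2/q\le1/p+(p-1)/2$. So we can choose $\beta\in(1/p-\eta_0,1/p)$ and $\gamma\ge0$ such that $\beta+\gamma>\beta_0(q)$ and
\begin{equation}\label{gamma}
\gamma<\min\{(p-1)/2,\beta_0(q)\}\ \text{ if }n\ge2,\qquad\gamma=0\ \text{ if }n=1.
\end{equation}
Finally choose $\beta_*>1/p$ with $\beta':=\beta+(p-1)\beta_*<1$. Define
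\begin{align*}
\|W\|_{X(T)}&=\|t^{a-\theta_-}y^\beta W\|_{q;\{t<T\}},\\
\|A\|_{B(T)}&=\|t^{a-\theta_1}y^{\beta_*}(|A|+|\Omega A|)\|_{q;\{t<T\}}.
\end{align*}
Then $\|A\|_{B(T)}\le C_T\||A|+|\Omega A|\|_{X(T)}$. The radial function $A_0=t^{\theta-a}y^{-1/p}$ belongs to $B(T)$, because $\theta\ge2\theta_1$.

\begin{lemma}\label{first}
Let $\bar Z_\l=\e\l^a(\l t)^{-\n}\psi(\l\sigma)$ and $T>0$. The following holds for large $\l$.
\begin{itemize}
\item[(a)] We have $|\Gamma Z_\l|\lesssim\bar Z_\l\le C_TA_0$ for $t\le T$.
\item[(b)] If $|F|\le t^{-b}\bar Z_\l^p$ and $(r,\tilde\beta)$ is admissible, then
\begin{equation}\label{firstest}
\|t^ay^{\tilde\beta}\K_\l F\|_{r;\C_s}\le C_Ts^{p\theta}\quad\text{for }s\le T.
\end{equation}
Moreover, there is $c>0$ such that for every measurable $O\subset\C\cap\{t<T\}$
\begin{equation}\label{equi}
\|1_O\K_\l F\|_{X(T)}\le C_T\Big(\int_O\sigma^c\,d\m\Big)^c.
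\end{equation}
\item[(c)] As $\l\to\infty$, we have $Z_\l\to Z$ pointwise in $\C$, $G_\l(t)\to G(t)$ weakly as measures for each $t>0$, and $\Xi_\l\to\Xi$ in $X(T)$. There are three cases.
\begin{itemize}
\item[A.] If $p\theta_0>\theta_H$ and $k>-1/p$, then $Z=t^{-\n}\varrho^k\Phi(x/t)$ and $G=t^{-b}|Z|^p$. For $\delta<0$, $\Phi$ is replaced by $2\re(\varsigma c_\nu H\varrho^\nu)$.
\item[B.] If $p\theta_0>\theta_H$ and $k\le-1/p$, then $Z=0$ and $G(t)=t^{-b-p\n}\A(\omega)\,dS_t$, where $dS_t$ is surface measure on $\{|x|=t\}$ and $\A\not\equiv0$. For $k<-1/p$, $\A$ is given by \eqref{defA}. For $k=-1/p$, it stands for $|\Phi|^p/(2l_0)$ if $\delta\ge0$, and for $|c_\nu H|^2$ if $\delta<0$.
\item[C.] If $p\theta_0\le\theta_H$, then $Z=0$, $G=0$, and $\Xi$ is a positive multiple of $t^{-\n}\varrho^{\nu-n/2}$.
\end{itemize}
In cases A and B, $\Xi=\K_\infty G$.
\end{itemize}
\end{lemma}

\begin{proof}
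For $s\ge1$ we have
\begin{equation}\label{psi}
\int_0^{2s}\psi^p\,d\sigma+\sup_{\sigma<2s}\sigma\psi(\sigma)^p\lesssim s^{p(\theta_0-\theta_W)}\ell(s)^{l_0}.
\end{equation}
Hence $t^a\bar Z_\l\lesssim\e(\l t)^{\theta_0}\ell(\l t)^{l_0/p}y^{-1/p}$. Here $\l t\ge1$ on the support, and either $\theta_0<\theta$, or $\theta_0=\theta$ and $l_0\le l$. So (a) follows from \eqref{lambda} and Lemma~\ref{lin}.

For (b), apply Lemma~\ref{conc} and \eqref{psi} to $F1_{\C_{s'}}$, for $s'=s,s/2,s/4,\dots$ with $\l s'\ge1$. Since $a+1-b-p\n=p\theta_W$, the left side of \eqref{firstest} is at most a constant times
\begin{equation}\label{sum}
\e^p\sum_{s'}(\l s')^{p\theta_0}\ell(\l s')^{l_0}\,\Theta(s/s')\lesssim\e^p(\l s)^{p\theta}\ell(\l s)^l\le C_Ts^{p\theta}.
\end{equation}
Here we used \eqref{eta0} and the definition of $l$. Since $p\theta>\theta_-$, H\"older's inequality with $r>q$ and $\tilde\beta<\beta$ gives \eqref{equi}. The measure $\sigma^cd\m$ is finite on $\{t<T\}$. By Vitali's theorem, it therefore suffices in (c) to prove that $\Xi_\l$ converges locally in measure.

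Consider $\tilde Z_\l=\l^{a-\theta_0}(\ln\l)^{-l_0/p}z(\l\tau,\l x)$ at a fixed time $t>0$, and apply Lemma~\ref{lin}.
\begin{itemize}
\item If $k>-1/p$, then $\tilde Z_\l$ converges to the function in case A pointwise, and in $L^p$ by dominated convergence.
\item If $k<-1/p$, substitute $|x|=\tau-s/\l$. Dominated convergence gives $|\tilde Z_\l|^p\to t^{-p\n}\A\,dS_t$ weakly, with $\A=\int|\F(s,\cdot)|^pds$.
\item If $k=-1/p$, the mass of $|\tilde Z_\l|^p$ outside $\{D/\l<\sigma<1/D\}$ tends to zero for each $D$. Inside this set we use Lemma~\ref{lin}(b), where $\varrho/\sigma$ is close to $2$ and $\int_2^\l(\ln s)^{p\iota}ds/s=(1+o(1))(\ln\l)^{l_0}/l_0$. Letting $D\to\infty$ gives the limit $t^{-p\n}\A\,dS_t$ with the stated $\A$. For $\delta<0$ we have $p=2$, and the logarithmic mean of $(2\re(c_\nu H\varrho^\nu))^2$ is $2|c_\nu H|^2$.
\end{itemize}
In the last two situations $\tilde Z_\l\to0$ pointwise in $\C$. Now $Z_\l=\tilde Z_\l$ in cases A and B, while $Z_\l=o(1)\tilde Z_\l$ in case C. This identifies $Z$ and $G$.

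Fix $s_0>0$. By \eqref{psi} and the trace theorem, $G_\l(t)$ is bounded in $H^{-3/4}$ for $s_0\le t\le T$. Its support is bounded, so it converges strongly in $H^{-1}$. By \eqref{crude}, $\K_\l(G_\l1_{\{t>s_0\}})\to\K_\infty(G1_{\{t>s_0\}})$ in $L^2$. It remains to treat $G_\l1_{\{t<s_0\}}$.

In cases A and B we have $p\theta>\max\{\theta_H,\theta_W+\eta_0\}$. So the terms with $s'<s_0$ in \eqref{sum} contribute $o(1)$ as $s_0\to0$, uniformly in $\l$. Hence $\Xi=\K_\infty G$.

In case C we have $\theta_H=p\theta>\theta_W$. So $\nu$ is real by our hypotheses, and $\nu-n/2>-1/p$. Fix $(t,x)\in\C$. By Lemma~\ref{ker}, $\K_\l(G_\l1_{\{t<s_0\}})(t,x)$ equals
\[
(c_\nu+o(1))\,t^{-\n}\varrho^{\nu-n/2}\cdot\frac1{(\ln\l)^l}\int_1^{\l s_0-R}\Big(\ln\frac\l s\Big)^{\iota_0}s^{1/2-\nu-b}\|z(s)\|_{L^p}^p\,ds,
\]
where $o(1)$ refers to $\l\to\infty$ followed by $s_0\to0$. The convergence of $|\tilde Z_\l(1)|^p$ shows that
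\[
s^{1/2-\nu-b}\|z(s)\|_{L^p}^p=(c+o(1))\,s^{p\theta_0-\theta_H-1}(\ln s)^{l_0}\quad\text{as }s\to\infty,
\]
with $c>0$. By the definition of $l$, the normalized integral therefore has a positive limit, independent of $s_0$. This proves (c).
\end{proof}

\subsection{Convergence of the rescaled lifespan}

Suppose that $|F|\le t^{-b}|A|^{p-1}|W|$. By \eqref{gamma} and the H\"older and Sobolev inequalities on the sphere, every cell $Q$ of the partition at level $\xi$ satisfies
\[
\|A\|_{L^q(Q)}^{p-1}\lesssim\xi^\gamma\big\||A|+|\Omega A|\big\|_{L^q(S^{n-1})}^{p-1}.
\]
Since $1/q'=p/q$, H\"older's inequality on each cell gives
\[
s^{a+2}\xi^{-\gamma}[F1_{\C_s\cap\{t<T\}}]_\xi\lesssim s^{\theta_+}\|A\|_{B(T)}^{p-1}\|W\|_{X(T)}.
\]
We apply Lemma~\ref{dyad} with $r=q$ and sum over dyadic pieces. Since $\theta_+>\max\{\theta_H,\theta_W+\eta_0\}$, we obtain
\begin{align}
\|t^ay^\beta\K_\l F\|_{q;\C_s\cap\{t<T\}}&\lesssim s^{\theta_+}\|A\|_{B(T)}^{p-1}\|W\|_{X(T)},\label{K0}\\
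\|\K_\l F\|_{X(T)}&\le C_T\|A\|_{B(T)}^{p-1}\|W\|_{X(T)}.\label{K}
\end{align}
We record three complements to \eqref{K}.
\begin{itemize}
\item By finite speed of propagation, all norms may be restricted to $\{\sigma<\sigma_0\}$.
\item If $F=0$ for $\sigma<\sigma_0$, then $[F1_{\{t<T\}}]_\xi=0$ for $\xi<\sigma_0/T$. So $\Omega A$ may be dropped from the norm of $A$, with a constant depending on $\sigma_0$.
\item \emph{Gronwall principle.} If moreover $W=W^0+\K_\l F\in X(T)$, then $\|W\|_{X(T)}\le C\|W^0\|_{X(T)}$, where $C$ depends on $T$ and on the norm of $A$. To see this, split $(0,T)$ into intervals on which the norm of $A$ is small.
\end{itemize}

The \emph{limit problem} is
\begin{equation}\label{limit}
W=\Xi+\K_\infty N_\infty(W),\qquad N_\infty(W)=t^{-b}\big(|Z+W|^p-|Z|^p\big).
\end{equation}
Let $\T$ be the supremum of the $T\ge0$ for which \eqref{limit} has a solution with $W,\Omega W\in X(T)$. Such a solution is unique, by the Gronwall principle.

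We need the following local theory for fixed $\e$.

\begin{lemma}\label{local}
The energy solution is unique, and $v\in W^{1,q}((1,T)\times\R^n)$ for $T<1+T_\e$. If $T_\e<\infty$, then $v\notin L^q((1,1+T_\e)\times\R^n)$.
\end{lemma}

\begin{proof}
Let $\Box w=F$ with zero data. On bounded sets,
\[
\|w\|_{L^q}\lesssim\|F\|_{L^{q'}},\qquad\|w_t\|_{L^q}\lesssim\|\nabla F\|_{L^{q'}},
\]
provided $F$ has bounded support. For $n\ge2$ this follows from the Strichartz estimate with exponent $2(n+1)/(n-1)$, see \cite{KT}. For $n=1$ it follows from d'Alembert's formula.

The contraction principle now gives a unique maximal $L^q$ solution of \eqref{veq} with the required support. Its norm is infinite if the maximal time is finite. Difference quotients and the splitting argument above give $\nabla v\in L^q$ before that time. So $F=\Box v$ and $\nabla F$ lie in $L^{q'}$. Hence $v_t\in L^q$, and $F\in L^1_tL^2_x$ by Sobolev's inequality, so this solution is an energy solution. Conversely, energy solutions lie in $L^q$ locally in time, by Sobolev's inequality.
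\end{proof}

\begin{lemma}\label{stab}
We have $\T>0$ and $T_\e/\l\to\T$. Moreover, $W_\l\to W$ in $X(T)$ for every $T<\T$.
\end{lemma}

\begin{proof}
The function $V_\l$ exists up to the time $T^\l=(T_\e+1+R)/\l$.

\textit{Step 1: bounds for $\Gamma W_\l$.} Fix $T_0$, and let $T\le T_0$, $T<T^\l$. We claim that for each $c>0$ there is $\sigma_0>0$, independent of $T$ and of large $\l$, such that
\begin{equation}\label{thin}
\|1_{\{\sigma<3\sigma_0\}}\Gamma W_\l\|_{X(T)}\le c.
\end{equation}
We also claim that a uniform bound for $\|W_\l\|_{X(T)}$ implies one for $\|\Gamma W_\l\|_{X(T)}$.

By Lemma~\ref{local} we may apply $\Omega$ and $S$ to the equation $P_\l W_\l=\tau^{-b}|V_\l|^p$. With $A=A_0+|W_\l|$, the resulting sources are bounded by a constant times
\[
t^{-b}|V_\l|^{p-1}|\Gamma V_\l|\lesssim t^{-b}\bar Z_\l^p+t^{-b}A^{p-1}|\Gamma W_\l|.
\]
We split each source into two parts accordingly. The first part is handled by \eqref{equi}, and the second by \eqref{K}.

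Only $SW_\l$ has nonzero initial data. They contribute the rescaling of $\e^pz^\sharp$, where $Pz^\sharp=0$ with data $(0,|f|^p)$. Let $\chi(t)$ be smooth, zero near $t=1$, and equal to $1$ for $t\ge2$. Then $(1-\chi)z^\sharp\in H^1$ and $P(\chi z^\sharp)\in L^2$ have bounded supports, and these lie in $\{\sigma\ge1\}$ after the time shift by $R$. By Sobolev's inequality and Lemma~\ref{dyad}, the rescaling of $\e^pz^\sharp$ is estimated by $\e^p\Theta(\l s)$, like the lowest term in \eqref{sum}. So it satisfies \eqref{firstest} and \eqref{equi}.

Let $Y(T)$ be the left side of \eqref{thin}. We have shown that
\[
Y\le c'+C(c'+Y)^{p-1}Y,
\]
where $c'\to0$ as $\sigma_0\to0$. Since $Y$ is continuous and starts from zero, \eqref{thin} follows. The second claim follows from the Gronwall principle, because $\Omega A$ is needed only on $\{\sigma<3\sigma_0\}$, where \eqref{thin} controls it.

By \eqref{thin} and Lemma~\ref{local}, there is a fixed $T>0$ such that $T^\l>T$ and $W_\l$ is bounded in $X(T)$.

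\textit{Step 2: interior regularity.} Suppose that $V_\l$ and $SV_\l$ are bounded in $L^q_{loc}(O)$ for an open set $O\subset\C$. Then $V_\l$ is bounded in $H^1_{loc}(O)$. Indeed, for $\chi\in C_0^\infty(O)$ and $V=V_\l$,
\[
\iint\chi^2(|\nabla V|^2-V_t^2)=\iint\Big(\chi^2V\Box V-\frac12V^2\Box(\chi^2)\Big)=O(1).
\]
On the support of $\chi$ we have $|x|/\tau\le c<1$ for large $\l$. Hence $|V_t|\le c|\nabla V|+C|SV|$, and the bound follows.

\textit{Step 3: comparison with the limit problem.} If $W,\Omega W\in X(T)$, then
\begin{equation}\label{cons}
\K_\l N_\l(W)\to\K_\infty N_\infty(W)\quad\text{in }X(T).
\end{equation}
Indeed, $|N_\l(W)|\lesssim t^{-b}(A_0+|W|)^{p-1}|W|$. By \eqref{K}, the part of the source in $\{\sigma<\sigma_0\}$ contributes little for small $\sigma_0$, uniformly in $\l$. On the rest, $N_\l(W)\to N_\infty(W)$ in $L^{q'}$ by dominated convergence. There the operators $\K_\l:L^{q'}\to L^q$ are uniformly bounded and converge on test functions, so they converge strongly. This proves \eqref{cons}. We also have
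\begin{equation}\label{lip}
|N_\l(W_\l)-N_\l(W)|\lesssim t^{-b}(A_0+|W|+|W_\l|)^{p-1}|W_\l-W|.
\end{equation}

Let $T<\T$ and let $W$ solve \eqref{limit}. Suppose that $T'\le T$, $T'<T^\l$ and $\|W_\l-W\|_{X(T')}\le1$. Step 1 bounds $W_\l$ in $B(T')$. Subtract \eqref{limit} from \eqref{inteq}. By Lemma~\ref{first}, \eqref{cons}, \eqref{lip} and the Gronwall principle, $\|W_\l-W\|_{X(T')}=o(1)$, uniformly in $T'$. By continuity in $T'$ and Lemma~\ref{local}, $T^\l>T$ for large $\l$, and $W_\l\to W$ in $X(T)$. Thus $\liminf T^\l\ge\T$.

Conversely, suppose that along some sequence $T^\l>T$ and $W_\l$ is bounded in $X(T)$. By Steps 1 and 2 and Rellich's theorem, a subsequence of $W_\l$ converges in $L^q_{loc}(\C\cap\{t<T\})$. By \eqref{thin} it converges in $X(T')$ for all $T'<T$. The limit $W$ satisfies $\Omega W\in X(T)$, and it solves \eqref{limit} by \eqref{cons} and \eqref{lip}. So $\T\ge T$. In particular $\T>0$.

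\textit{Step 4: concavity.} Take a sequence along which $T^\l\to T_+:=\limsup T^\l$. Let $T_1>0$ be the supremum of the $T<T_+$ for which $W_\l$ is eventually bounded in $X(T)$. By Step 3, it remains to show that $T_1=T_+$. Suppose that $T_1<T_+$.

Let $\eta>0$ be small, with $T_0:=T_1+3\eta<T_+$, and put
\[
t_0=T_1-\eta^2,\qquad t_1=T_1+2\eta^2,\qquad t_2=t_1+\eta.
\]
Take $\sigma_0$ from \eqref{thin}. By Steps 1 and 2, $V=V_\l$ is bounded in $H^1_{loc}\cap L^q_{loc}$ on
\[
O=\C\cap\big(\{t<T_1-\eta^2/4\}\cup\{t<T_0,\ \sigma<3\sigma_0\}\big).
\]
Choose a smooth function $0\le\chi\le1$ which vanishes if $\sigma\le\sigma_0$ or $t\le t_0$, and equals $1$ if $\sigma\ge2\sigma_0$ and $t\ge T_1-\eta^2/2$. For $t\le t_2$, the derivatives of $\chi$ are supported in a compact subset of $O$. So all space-time integrals below that contain them are $O(1)$. In this step $O(1)$ is uniform in $\l$, while $C$ is independent of both $\l$ and $\eta$.

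For $t_0\le t\le t_2$ put $I=\frac12\int\chi V^2dx$ and $M=\int\chi VV_t\,dx$. Also put
\[
J=\int_{t_0}^t\!\!\int\chi V_t^2,\qquad D=\int_{t_0}^t\!\!\int\chi|\nabla V|^2,\qquad Q=\int_{t_0}^t\!\!\int\chi\tau^{-b}|V|^pV,
\]
and $Q^*(t)=\sup_{[t_0,t]}|Q|$. We have $I=\int_{t_0}^tM+O(1)$ and $M^2\le2IJ'$. These imply
\begin{equation}\label{IJ}
I(t)\le C(t-t_0)J(t)+O(1),\qquad\int_{t_0}^t|M|\le C\eta J(t)+O(1).
\end{equation}

The energy identity, which is justified by Lemma~\ref{local}, reads
\[
\frac12(J+D)'-\frac1qQ'=\int_{t_0}^t\Big(\frac b{q\tau}Q'-\frac m{\tau^2}M\Big)+O(1).
\]
After an integration by parts, the right side is bounded in modulus by $C(Q^*+J)+O(1)$. Integrating once more, we find
\[
\Big|Q-\frac q2(J+D)\Big|\le C\eta(Q^*+J)+O(1).
\]
For small $\eta$ this gives $Q^*\le C(J+D)+O(1)$, and then $Q\ge(q/2-C\eta)(J+D)-O(1)$.

Multiplying the equation by $\chi V$ gives
\[
M=J-D+Q-2m\int_{t_0}^t\tau^{-2}I+O(1).
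\]
Let $c=(p-1)/8$. For small $\eta$ we conclude that
\begin{equation}\label{virial}
M\ge(2+2c)J+cD-C_1,
\end{equation}
where $C_1$ is independent of $\l$.

Let $\tilde I=C_2+\int_{t_0}^tM$, where $C_2=O(1)$ is so large that $\tilde I\ge I+1$. Suppose that $J(t_1)>C_1/c$. Then $\tilde I'=M\ge(2+c)J$ on $[t_1,t_2]$, and so
\[
(2+c)J\tilde I'\le M^2\le2\tilde IJ'.
\]
Thus $J\tilde I^{-1-c/2}$ is nondecreasing, and $\tilde I'\ge2J(t_1)(\tilde I/\tilde I(t_1))^{1+c/2}$. Since $\tilde I$ stays finite up to $t_2$, this and \eqref{IJ} force
\[
\eta\le\frac{\tilde I(t_1)}{cJ(t_1)}\le C\eta^2+\frac{O(1)}{J(t_1)}.
\]
Fix $\eta$ small. Then $J(t_1)=O(1)$ in every case. Integrating \eqref{virial} over $[T_1+\eta^2,t_1]$ and using \eqref{IJ}, we also get $D(T_1+\eta^2)=O(1)$.

So $\chi V$ is bounded in $H^1((0,T_1+\eta^2)\times\R^n)$. It is therefore bounded in $L^q$, because $q<2(n+1)/(n-1)$. Where $\chi\ne1$ we are in $O$, and there the $X$-norm of $W_\l$ is bounded. Hence $W_\l$ is bounded in $X(T_1+\eta^2)$. This contradicts the definition of $T_1$.
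\end{proof}

\subsection{Blow-up for the limit problem}

\begin{lemma}\label{finite}
We have $\T<\infty$ in cases B and C. In case A we have $\T<\infty$ if $\delta\ge0$ and $H\ge0$, and also if $H\ne0$ and $\theta_W>0$.
\end{lemma}

\begin{proof}
Suppose that $\T=\infty$, and let $U=Z+W$, extended by zero outside $\C$. Since $\beta'<1$, Lemma~\ref{stab} gives $V_\l\to U$ and $N_\l(W_\l)\to N_\infty(W)$ in $L^1_{loc}(\{t>0\})$. Hence
\[
PU=t^{-b}|U|^p+G^{\rm s}\quad\text{in }(0,\infty)\times\R^n,
\]
where $G^{\rm s}=G$ in case B and $G^{\rm s}=0$ otherwise.

We use the test function method, as in \cite{Zha}. Test with $\phi(t/T)^{2p'}$, where $0\le\phi\in C_0^\infty(0,\infty)$ equals $1$ on $[1,2]$. The left side is at most
\[
CT^{-2}\iint|U|\phi^{2p'-2}\le\frac12\iint t^{-b}|U|^p\phi^{2p'}+CT^{n-1-a}.
\]
Therefore
\begin{equation}\label{univ}
\int_T^{2T}\!\!\int\big(t^{-b}|U|^p+G^{\rm s}\big)\lesssim T^{n-1-a}\quad\text{for all }T>0.
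\end{equation}
In particular, the Lebesgue mean of $|U|$ over $\C_T$ is $O(T^{-a})$.

\textit{Case B.} The integral of $G^{\rm s}$ is a positive multiple of $T^{n-1-a+p\theta_W}$. Since $\theta_W=\theta>0$, this contradicts \eqref{univ} for large $T$.

\textit{Case C, and case A with $\delta\ge0$, $H\ge0$.} Here $\nu\ge0$ and $\theta_H=\theta_*>0$. The Green function of $\partial_t^2+mt^{-2}$ is
\[
\mathsf g(t,s)=\sqrt{ts}\;\frac{\sinh(\nu\ln(t/s))}\nu\ge0,
\]
understood as a limit if $\nu=0$. Integrate the equation for $V_\l$ in $x$ and use Fatou's lemma. For almost every $t$ we get
\[
\int U(t)\,dx\ge\int Z(t)\,dx+\int_0^t\mathsf g(t,s)s^{-b}\|U(s)\|_{L^p}^p\,ds.
\]
In case C, or if $H>0$, we have $Z\ge0$. If $H=0$, then $\int z\,dx=t^{1/2-\nu}\int f\,dx$, so $\int Z\,dx$ is a multiple of $t^{1/2-\nu}$. Moreover $U\not\equiv0$: otherwise \eqref{limit} would give $Z=0$ in case A and $\Xi=0$ in case C. Hence, for large $t$,
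\[
\int U(t)\,dx\gtrsim t^{1/2+\nu}\ell(t)^{\iota_0}\gtrsim t^{n-a+\theta_H}.
\]
This contradicts \eqref{univ}.

\textit{Case A with $H\ne0$ and $\theta_W>0$.} Since $Z$ is radial, so is $U$, by uniqueness. Put $r=|x|$, $\phi=r^{\n}U$, $\xi=t-r$ and $\eta=t+r$. Then $\phi=0$ for $\xi<0$, and
\[
4\partial_\xi\partial_\eta\phi=\mathcal G:=r^{\n}t^{-b}|U|^p-\big(mt^{-2}+\n(\n-1)r^{-2}\big)\phi.
\]
Fix $s>0$ and work in the strip $0<\xi<s$, $\eta>4s$, where $r,t,\eta$ are comparable. Constants may depend on $s$. On the part $T<\eta<2T$ of the strip, \eqref{univ} and H\"older's inequality give
\[
\iint|\phi|^pd\xi\,d\eta\lesssim T^{1-p\theta_W},\qquad\iint|\mathcal G|\,d\xi\,d\eta\lesssim T^{\n-a}+T^{-1-\theta_W}\lesssim T^{\n-a}.
\]
Since $\n-a=-\theta_W-1/p<0$, the second bound shows that $\phi$ has a limit as $\eta\to\infty$. By the first bound, this limit is zero. So
\begin{equation}\label{back}
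\phi(\xi,\eta)=-\frac14\int_\eta^\infty\!\!\int_0^\xi\mathcal G.
\end{equation}
This gives $|\phi|\lesssim\eta^{\n-a}$, and therefore $|\mathcal G|\lesssim\eta^{-2}|\phi|$. By \eqref{back} again,
\[
\sup_\eta|\phi(\xi,\eta)|\lesssim\int_0^\xi\sup_\eta|\phi(\xi',\eta)|\,d\xi'.
\]
Hence $\phi=0$ in the strip. Since $s$ is arbitrary, $W=-Z$ in the region $O=\{\eta>4\xi>0\}$.

By the formula for $Z$, we have $\|t^ay^\beta Z\|_{q;O\cap\C_s}\gtrsim s^{\theta_H}$. On the other hand, \eqref{firstest} and \eqref{K0} give $\|t^ay^\beta W\|_{q;\C_s}\lesssim s^{p\theta_H}+s^{\theta_+}$ for $s\le1$. This is a contradiction as $s\to0$.
\end{proof}

\subsection{Proof for Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}}

In the settings of Theorems~\ref{thm1} and \ref{thm2}, Lemma~\ref{stab} and \eqref{lambda} give
\[
\lim_{\e\to0}\e\,T_\e^\theta(\ln T_\e)^{l/p}=\T^\theta\in(0,\infty].
\]
If $H=0$, then $\T<\infty$ by Lemma~\ref{finite}. This proves Theorem~\ref{thm2}.

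In Theorem~\ref{thm1}(i) we are in case B, with $k<-1/p$, $\theta=\theta_W$ and $l=0$. The problem \eqref{limit} is determined by $\A$.

In (ii) and (iii) we may assume $|H|=1$, after replacing $(\e,f,g)$ by $(\e|H|,f/|H|,g/|H|)$. In (ii) we are in case B, with $l=1+p\iota_0$, and $\A$ is a constant independent of the data. In (iii) we are in case A, with $\theta=\theta_H$, $l=p\iota_0$ and $Z=\pm c_\nu t^{-\n}\varrho^{\nu-n/2}$. So the constants depend only on $n,p,\mu_1,\mu_2$. The finiteness statements follow from Lemma~\ref{finite}.

In Theorem~\ref{thm3} we are in case A, with $\l=\e^{-1/\theta_H}$. By Lemmas~\ref{stab} and \ref{finite}, $T_\e/\l\to\T(\varsigma)\in(0,\infty)$ along every sequence with $\l\to\infty$ and $\l^\nu\to\varsigma$. Each $\varsigma$ on the unit circle equals $\l^\nu$ for arbitrarily large $\l$. A diagonal argument therefore shows that $\T(\varsigma)$ is continuous. By compactness, $T_\e/\l-\T(\l^\nu)\to0$. So we can take $\Pi(s)=\T(e^{-\nu s/\theta_H})$. \qed

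\subsection{Proof for Theorem~\ref{thm4}}

Here $m=0$, $b=p-1<2$, $a=\theta_H=(3-p)/(p-1)$ and $Z=H/2$. We may take $H=-2$. In the variables $\xi=t-x$, $\eta=t+x$, the limit problem for $Y=-U$ is
\[
Y(\xi,\eta)=1-c\int_0^\xi\!\!\int_0^\eta(\xi'+\eta')^{-b}|Y|^p\,d\eta'd\xi',\qquad c=2^{b-2}.
\]
Its continuous solutions are exactly the solutions of \eqref{limit}. Indeed, they satisfy $W=O(t^{2-b})$. Conversely, $W\in X(T)$ makes the integrand integrable, because $p\theta_-\ge\theta_+>a$.

The continuous solution exists on squares $[0,s]^2$ as long as it stays bounded. It is symmetric, and nonincreasing in each variable. Put $M(s)=Y(s,s)$. As long as $M>0$, we have
\[
-M'(s)=2c\int_0^s(\xi+s)^{-b}Y(\xi,s)^p\,d\xi,\qquad M(s)\le Y(\xi,s)\le M(\xi).
\]
Hence $-M'\ge\frac c2s^{1-b}M^p$, and integration gives
\begin{equation}\label{Mdecay}
c\,s^{2-b}M(s)^{p-1}\le2a.
\end{equation}

\textit{Powers close to $3$.} Assume $16pa<1$. The quantity $-sM'/M$ tends to $0$ as $s\to0$. Suppose that it is at most $1/(2p)$ on $(0,s]$. Then $M(\xi)^p\le(s/\xi)^{1/2}M(s)^p$ for $\xi\le s$. By \eqref{Mdecay},
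\[
-\frac{sM'(s)}{M(s)}\le4c\,s^{2-b}M(s)^{p-1}\le8a<\frac1{2p}.
\]
By continuity this bound persists, so $M$ never vanishes. Thus $0<Y\le1$ everywhere, and $\T=\infty$.

\textit{Powers close to $1+\sqrt2$.} Let $p=1+\sqrt2$, so that $(b-1)p=1$. Suppose that $M>0$ everywhere. By \eqref{Mdecay}, $\phi(\xi):=Y(\xi,\infty)\ge0$ tends to $0$ as $\xi\to\infty$. Since $Y(\xi',\eta')\ge\phi(\eta')$,
\[
\phi(\xi)=c\int_\xi^\infty\!\!\int_0^\infty(\xi'+\eta')^{-b}Y^p\,d\eta'd\xi'\gtrsim\xi^{1-b}I(\xi),\qquad I(\xi):=\int_0^\xi\phi^p>0.
\]
So $I'\gtrsim\xi^{-1}I^p$, and $I$ blows up at a finite point. This contradicts $I\le\xi$.

Hence $M$ reaches zero, with $M'<0$ there, and $M(s_0)<0$ for some $s_0$. The solution on $[0,s_0]^2$ depends continuously on $p$, so $M(s_0)<0$ also for nearby $p$. If $\T=\infty$ for such a power, then $|U|\ge|M(s_0)|$ on $\{\xi,\eta\ge s_0\}$. This contradicts \eqref{univ}, because $a>0$. Smaller powers are covered by Theorem~\ref{thm1}. \qed

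\begin{thebibliography}{99}

\bibitem{AS} Abramowitz, M. and Stegun, I. A. (1965). Handbook of mathematical functions. National Bureau of Standards Applied Mathematics Series 55.

\bibitem{Dab} D'Abbicco, M. (2021). Small data solutions for the Euler--Poisson--Darboux equation with a power nonlinearity. J. Differential Equations, 286, 531--556.

\bibitem{FG} Fujiwara, K. and Georgiev, V. (2023). Lifespan estimates for 1d damped wave equation with zero moment initial data. arXiv:2308.11113.

\bibitem{GLS} Georgiev, V., Lindblad, H. and Sogge, C. D. (1997). Weighted Strichartz estimates and global existence for semilinear wave equations. Amer. J. Math., 119, 1291--1319.

\bibitem{IKTW} Imai, T., Kato, M., Takamura, H. and Wakasa, K. (2019). The lifespan of solutions of semilinear wave equations with the scale-invariant damping in two space dimensions. arXiv:1910.11692.

\bibitem{KS} Kato, M. and Sakuraba, M. (2019). Global existence and blow-up for semilinear damped wave equations in three space dimensions. Nonlinear Anal., 182, 209--225.

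\bibitem{KTW} Kato, M., Takamura, H. and Wakasa, K. (2019). The lifespan of solutions of semilinear wave equations with the scale-invariant damping in one space dimension. Differential Integral Equations, 32, 659--678.

\bibitem{KT} Keel, M. and Tao, T. (1998). Endpoint Strichartz estimates. Amer. J. Math., 120, 955--980.

\bibitem{KSV} Killip, R., Stovall, B. and Visan, M. (2014). Blowup behaviour for the nonlinear Klein--Gordon equation. Math. Ann., 358, 289--350.

\bibitem{LST} Lai, N. A., Schiavone, N. M. and Takamura, H. (2020). Heat-like and wave-like lifespan estimates for solutions of semilinear damped wave equations via a Kato's type lemma. arXiv:2003.10578.

\bibitem{Lev} Levine, H. A. (1974). Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$. Trans. Amer. Math. Soc., 192, 1--21.

\bibitem{LY} Li, Q. and Yin, H. (2026). Global existence of small data solutions to 3-D semilinear Euler--Poisson--Darboux equations. arXiv:2607.04575; part II, arXiv:2611.33968.

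\bibitem{Lin} Lindblad, H. (1990). Blow-up for solutions of $\Box u=|u|^p$ with small initial data. Comm. Partial Differential Equations, 15, 757--821.

\bibitem{MNS} Marcon, D., Nascimento, W. and Santos, M. (2026). Blow-up for a semilinear Tricomi-type equation with scale-invariant mass in the oscillatory regime. arXiv:2605.21769.

\bibitem{MZ} Merle, F. and Zaag, H. (2013). On the stability of the notion of non-characteristic point and blow-up profile for semilinear wave equations. arXiv:1309.7760.

\bibitem{Pal} Palmieri, A. (2021). Integral representation formulae for the solution of a wave equation with time-dependent damping and mass in the scale-invariant case. Math. Methods Appl. Sci., 44.

\bibitem{PT} Palmieri, A. and Tu, Z. (2019). Lifespan of semilinear wave equation with scale invariant dissipation and mass and sub-Strauss power nonlinearity. J. Math. Anal. Appl., 470, 447--469.

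\bibitem{Rie} Riesz, M. (1949). L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy. Acta Math., 81, 1--223.

\bibitem{Wak} Wakasa, K. (2016). The lifespan of solutions to semilinear damped wave equations in one space dimension. Commun. Pure Appl. Anal., 15(4).

\bibitem{YG} Yagdjian, K. and Galstian, A. (2009). Fundamental solutions for the Klein--Gordon equation in de Sitter spacetime. Comm. Math. Phys., 285, 293--344.

\bibitem{Zha} Zhang, Q. S. (2001). A blow-up result for a nonlinear wave equation with damping: the critical case. C. R. Acad. Sci. Paris S\'er. I Math., 333, 109--114.

\bibitem{Zhou} Zhou, Y. (1993). Life span of classical solutions to $\Box u=|u|^p$ in two space dimensions. Chinese Ann. Math. Ser. B, 14, 225--236.

\end{thebibliography}
\end{document}
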